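\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}^1}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cW{\mathcal{W}}
\def\fB{\mathfrak{B}}
\def\ol{\overline}
\DeclareMathOperator{\re}{Re}

\title{Differential transcendence beyond difference equations:\\
linear equations with derivatives and several substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a H\"older-type theorem for the equations $\sum_i L_i(f\circ\gamma_i)=b$, where the $L_i$ are linear differential operators with rational coefficients and the $\gamma_i$ are any homographies that fix $0$ and have positive multipliers. The homographies need not commute. Every solution meromorphic at $0$ is either D-finite or differentially transcendental. The same holds for formal solutions when the largest or the smallest multiplier occurs only once. The proof uses no Galois theory: it linearizes at an extreme singularity and concludes by an arithmetic argument. We deduce the differential transcendence of the solutions of Schmid's equation and of the digital tree equation of Flajolet and Richmond, which answers two questions of Bostan, Di Vizio and Raschel. We also obtain new cases of the Pak--Yeliussizov conjecture, and we determine the Bernoulli convolutions whose moments have a differentially algebraic generating function.
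\end{abstract}

\section{Introduction}

Let $\cD=\C(t)[\partial]$, where $\partial=d/dt$. A series or a function is \emph{D-finite} if it is annihilated by a non-zero element of $\cD$. It is \emph{D-algebraic} if it satisfies a non-trivial algebraic differential equation over $\C(t)$, and \emph{D-transcendental} otherwise. Following \cite{BDR}, a series is \emph{strongly D-transcendental} if it satisfies no such equation over the field $\C(\{t\})$ of meromorphic germs at $0$.

This paper is about the solutions $f\in\C((t))$ of
\begin{equation}\label{eq:main}
L_0(f\circ\gamma_0)+L_1(f\circ\gamma_1)+\dots+L_m(f\circ\gamma_m)=b,
\qquad \gamma_i(t)=\frac{\lambda_i t}{1-c_it}.
\end{equation}
Throughout, the $L_i\in\cD$ are non-zero, $b$ is D-finite, and the homographies $\gamma_i$ are pairwise distinct. The number $\lambda_i\in\C^*$ is the \emph{multiplier} of $\gamma_i$, and $c_i\in\C$ is arbitrary.

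\subsection*{State of the art}

Since H\"older's theorem on the gamma function \cite{Holder}, linear difference equations have been a main source of D-transcendental functions. Using the Galois theory of Hardouin and Singer \cite{HS}, Adamczewski, Dreyfus and Hardouin \cite{ADH} proved that a Laurent series satisfying a linear difference equation over $\C(t)$ is rational or D-transcendental. Their operator is $t\mapsto t/(1+t)$, or $t\mapsto qt$ with $q$ not a root of unity, or a Mahler operator. For first-order equations in $t\mapsto t/(1+t)$, Bostan, Di Vizio and Raschel \cite{BDR} upgraded the conclusion to strong D-transcendence.

In these theorems the equation involves the iterates of one substitution and no derivative. Two operators appear in \cite{SS,ADHW}, but each comes with an equation of its own. By contrast, \eqref{eq:main} is a single relation that mixes derivatives with substitutions which need not commute. In general it does not define a finite-dimensional difference module, so Picard--Vessiot theory does not apply.

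Such relations are common. They include the pantograph equation, the refinement equations of wavelet theory, the equations of self-similar measures, and many equations from the analysis of algorithms. Two of the three challenges listed in \cite[\S2.2]{BDR} are of this kind: an equation of Schmid \cite{Schmid}, with two non-commuting homographies, and an equation of Flajolet and Richmond \cite{FR}, with a derivative.

The motivation of \cite{BDR} is a conjecture of Pak and Yeliussizov \cite[Open Problem 2.4]{Pak}: if the ordinary and the exponential generating functions (OGF and EGF) of a sequence of rational numbers are both D-algebraic, then both are D-finite.

\subsection*{Main results}

\begin{theorem}\label{thm:conv}
Assume that the multipliers $\lambda_i$ are positive real numbers. Then every solution $f\in\C(\{t\})$ of \eqref{eq:main} is either D-finite or D-transcendental.
\end{theorem}

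Equivalently, if a germ $f$ is D-algebraic but not D-finite, then all the derivatives of all the germs $f\circ\gamma$, where $\gamma$ runs over the homographies fixing $0$ with positive multiplier, are linearly independent over $\C(t)$. For formal series we prove two statements.

\begin{theorem}\label{thm:formal}
Assume that the $\lambda_i$ are positive, and that their maximum or their minimum is attained for only one index. Then every solution $f\in\C((t))$ of \eqref{eq:main} is either D-finite or D-transcendental. Moreover, $f$ is strongly D-transcendental unless $Af$ converges for some non-zero $A\in\cD$.
\end{theorem}

\begin{theorem}\label{thm:q}
Assume that every $\gamma_i$ is an iterate of $t\mapsto qt$, where $q\in\C^*$ is not a root of unity. Then every solution $f\in\C((t))$ of \eqref{eq:main} is either D-finite or D-transcendental.
\end{theorem}

When the $L_i$ have order zero and $b=0$, Theorem~\ref{thm:q} and a theorem of Ramis \cite{Ramis} give back the $q$-difference case of \cite{ADH}, with a new proof. The following consequences are made precise in \S\ref{sec:examples}.

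\begin{corollary}\label{cor:intro}\leavevmode
\begin{enumerate}
\item[\rm(a)] The solutions of Schmid's equation with $q\ge2$, and the EGF of generalized digital trees of capacity at least $2$, are D-transcendental.
\item[\rm(b)] Let $(a_n)$ satisfy a non-trivial linear recurrence with coefficients in $\C[n,q^n]$, where $q\neq0$ is not a root of unity, or in $\C[n,q_1^n,\dots,q_s^n]$, where $q_j>0$. Then its OGF and its EGF are both D-finite or both D-transcendental.
\item[\rm(c)] The Pak--Yeliussizov conjecture holds for every sequence of at most exponential growth whose EGF $F$ satisfies a non-trivial relation $\sum a_{ij}(x)F^{(j)}(\mu_ix)=0$, with distinct $\mu_i>0$ and exponential polynomials $a_{ij}$.
\item[\rm(d)] The OGF of the moments of the Bernoulli convolution with parameter $\lambda\in(0,1)$ is D-algebraic if and only if $\lambda=2^{-1/k}$ for some integer $k\geq1$.
\end{enumerate}
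\end{corollary}

Two limits should be stated. We do not prove the Pak--Yeliussizov conjecture in general. We also do not treat divergent solutions when both extreme multipliers are repeated. That case includes the $\tau$-equations of \cite{BDR}, so our theorems complement the main theorem of that paper and do not contain it.

\subsection*{Content of the paper}

Section~\ref{sec:examples} derives the applications from the three theorems.

Section~\ref{sec:arith} treats systems of equations involving only dilations. We build operators that produce very long gaps in the coefficients of a D-algebraic solution, and we show that the equation forbids such gaps. The auxiliary construction is in the tradition of Mahler's method. The bound on the coefficients of D-algebraic series goes back to Popken and Mahler \cite{Mahler}.

Section~\ref{sec:main} reduces the general case to dilations. At an extreme point of the singular set, only the substitutions that fix this point contribute. Hence the infinitesimal variations of a D-algebraic solution satisfy a system of dilation equations. We express this with K\"ahler differentials, as Rosenlicht does in \cite{Rosenlicht}. Related uses of the linearized equation occur in the work of Pillay and Ziegler on jet spaces \cite{PZ} and, for differences of Borel sums, in that of Wang and Zhong \cite{WZ}.

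\section{Functional equations from combinatorics and probability}\label{sec:examples}

\subsection{Recurrences and exponential generating functions}

A recurrence as in Corollary~\ref{cor:intro}(b) is an equation \eqref{eq:main} for the OGF, in which all $c_i$ vanish and $b$ is a polynomial. The sequence $a_n/n!$ satisfies a recurrence of the same type. It is classical that the OGF is D-finite if and only if the EGF is. So part (b) follows from Theorems~\ref{thm:formal} and~\ref{thm:q}.

For part (c), let $\fB(\sum a_nt^n)=\sum a_nx^n/n!$ and $F=\fB(f)$. As in \cite[\S2.1]{BDR}, one checks on monomials that
\[
e^{cx}F(\lambda x)=\fB\Big(\frac1{1-ct}\,f\Big(\frac{\lambda t}{1-ct}\Big)\Big),\qquad
xF=\fB\big(t(tf)'\big),\qquad F'=\fB\Big(\frac{f-f(0)}t\Big).
\]
The relation in (c) can be written $\sum_i M_i\big(e^{c_ix}F(\lambda_ix)\big)=0$, with distinct pairs $(\lambda_i,c_i)$ and non-zero $M_i\in\C[x][d/dx]$. Replacing $x^j(d/dx)^l$ by $(t^2\partial+t)^jt^{-l}$ turns each $M_i$ into a non-zero element of $\cD$. We obtain an equation \eqref{eq:main} for $f$, in which $b$ is a Laurent polynomial. Since $f$ converges, Theorem~\ref{thm:conv} applies.

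\subsection{Schmid's equation}

Let $q\geq2$ be an integer and $a,c\in(0,1)$. In the form given in \cite{BDR}, the equation is
\[
f(t)=qf(t/q)-\frac{aq}{1+t}\,f\Big(\frac{ct/q}{1+(1-c)t}\Big)+\frac{qt^2}{1+t^2}.
\]
Every solution $f\in\C((t))$ converges. Indeed, on a small disc and for large $N$, the linear part of the right-hand side is a contraction on bounded holomorphic functions divisible by $t^N$, and a formal solution is determined by its terms of degree less than $N$. The function $g(z)=f(1/z)$ satisfies
\[
g(z)=q\,g(qz)-\frac{aqz}{z+1}\,g\Big(\frac qc(z+1-c)\Big)+\frac q{z^2+1}.
\]
Both substitutions preserve the half-plane $\re z>0$ and multiply the modulus there by at least $q$. So $g$ extends holomorphically to this half-plane. The middle term is then holomorphic along the imaginary axis. It follows that $g$ is holomorphic at $iy$ for $y>1$ and has poles at $i,i/q,i/q^2,\dots$. Thus $f$ is not D-finite, and it is D-transcendental by Theorem~\ref{thm:conv}.

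\subsection{Generalized digital trees}

For trees of capacity $k$, the EGF studied in \cite{FR} satisfies $f^{(k)}(t)=2e^{t/2}f(t/2)+e^t$. The series $h=e^{-t}f$ therefore satisfies
\[
(1+\partial)^kh(t)=2h(t/2)+1,
\]
and Theorem~\ref{thm:q} applies to it. By \cite[Lemma 2]{FR}, the series $G=\fB^{-1}(h)$ satisfies
\[
(1+t)^kG(t)=2t^kG(t/2)+t(1+t)^{k-1}.
\]
As above, $G$ converges, and the equation extends it meromorphically to $\C$.

Let $k\geq2$. If $G$ had no pole at $-1$, it would be entire, with $|G(t)|\le3|G(t/2)|+2$ for large $|t|$. It would then have degree at most one, hence $G=t$, which is not a solution. So $G$ has a pole at $-1$, and therefore at every $-2^j$, $j\geq0$. Thus $h$ is not D-finite, and both $h$ and $f$ are D-transcendental. This completes the proof of Corollary~\ref{cor:intro}(a). For $k=1$ one has $f=te^t$.

\subsection{Self-similar measures}

Let $\mu$ be a self-similar probability measure on the real line, defined by maps $x\mapsto\lambda_ix+c_i$ with $0<\lambda_i<1$ and by weights $w_i$. No separation condition is assumed. The OGF of its moments satisfies
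\[
f(t)=\int\frac{d\mu(x)}{1-xt}=\sum_i\frac{w_i}{1-c_it}\,f\Big(\frac{\lambda_it}{1-c_it}\Big).
\]
If $f$ is D-algebraic, then it is D-finite by Theorem~\ref{thm:conv}. By Stieltjes inversion, $\mu$ then has a real-analytic density outside a finite set. In particular, $f$ is D-transcendental whenever $\mu$ is singular and has no atom.

Now let $\mu$ be the law of $X=\sum_{j\geq0}\epsilon_j\lambda^j$, where the $\epsilon_j$ are independent and uniform in $\{0,1\}$. If $\lambda^k=1/2$, then $X$ is a sum of $k$ independent uniform variables. Its density is piecewise polynomial, so $f$ is D-finite.

Conversely, suppose that $\mu$ has an analytic density outside a finite set. Let $\pi$ be the convolution product of the measures $\delta_0+\delta_{\lambda^{-j}}$ for $j\geq1$, and let $\nu$ be its convolution inverse. Both are locally finite combinations of Dirac masses on $[0,\infty)$. On $[0,\lambda^{-N})$, the measure $\mu_\infty=\pi*\mu$ equals $2^N$ times the law of $\lambda^{-N}X$. So it has an analytic density on $(0,\infty)$. It has none near $0$, since it vanishes on the left of $0$ and not on the right. Therefore $\mu=\nu*\mu_\infty$ fails to be analytic at every atom of $\nu$, and $\nu$ has finite support. Its Laplace transform $E$ is a non-zero entire function satisfying $E(x)=(1+e^{-x})E(\lambda x)$. If $k$ is the order of $E$ at $0$, we get $2\lambda^k=1$. This proves Corollary~\ref{cor:intro}(d). Compare the classification of refinable splines in \cite{DFW}.

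\subsection{The role of the hypotheses}

The identity $\tan(-t)=-\tan t$ shows that some condition on the multipliers is needed. The function $\cot(\pi/t)$ is invariant under $t\mapsto t/(1+t)$, so the behavior at $0$ matters as well. Finally, ``D-finite'' cannot be replaced by ``rational'', even in the absence of derivatives: $\log(1-t)$ satisfies $f(t)=f(t/2)+f(t/(2-t))$.

\section{Differential transcendence via arithmetic}\label{sec:arith}

\subsection{Self-similar modules}

The ring $\cD$ is a left principal ideal domain, and any two non-zero elements have a non-zero common left multiple. A homography $\gamma$ induces an automorphism $L\mapsto L^\gamma$ of $\cD$, with $(Lf)\circ\gamma=L^\gamma(f\circ\gamma)$.

We record one consequence. Given $A\neq0$, there is $U\neq0$ such that $UL_i=L_i'A^{\gamma_i}$ for all $i$, with non-zero $L_i'\in\cD$. Hence:
\begin{equation}\label{eq:ore}
\text{if }\ \sum L_i(f\circ\gamma_i)=b,\ \text{ then }\ \sum L_i'\big((Af)\circ\gamma_i\big)=Ub.
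\end{equation}

For a submodule $M$ of a $\cD$-module $\cF$, put
\[
\ol M=\{y\in\cF:\ Ay\in M\text{ for some non-zero }A\in\cD\}.
\]
The existence of common multiples shows that $\ol M$ is a submodule, and clearly $\ol{\ol M}=\ol M$. We call a submodule $M'\subset M$ \emph{full} if $M\subset\ol{M'}$. Suppose that homographies $\gamma_1,\dots,\gamma_m$ act on $\cF$ by additive bijections $\sigma_i$, with $\sigma_i(Ly)=L^{\gamma_i}\sigma_i(y)$.

\begin{definition}
A finitely generated submodule $M\subset\cF$ is \emph{self-similar} for $\gamma_1,\dots,\gamma_m$ if $M\subset\ol{\sigma_1M+\dots+\sigma_mM}$.
\end{definition}

It suffices to check this inclusion on generators. For instance, if $f$ solves \eqref{eq:main} and $\gamma_0$ is the identity, then $\cD f$ is self-similar. Self-similarity passes to full submodules, and to images under $\cD$-linear maps that commute with the $\sigma_i$.

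\begin{theorem}\label{thm:arith}
Let $q_1,\dots,q_m\in\C^*$ generate a torsion-free group $\Gamma$. Assume that $|q_i|_v<1$ for all $i$, where either
\begin{enumerate}
\item[\rm(A)] $|\cdot|_v$ is the usual modulus, or
\item[\rm(B)] the $q_i$ are algebraic and $|\cdot|_v$ is a $p$-adic absolute value on $\ol\Q$.
\end{enumerate}
Let $M\subset\C((t))$ be self-similar for the dilations $t\mapsto q_it$. If the elements of $M$ are D-algebraic, then they are D-finite.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
After rescaling $t$, we may assume that $\gamma_0$ is the identity and that the other $\gamma_i$ are positive iterates of $t\mapsto qt$. Automorphisms of $\C$, acting on coefficients, preserve both D-finiteness and D-algebraicity. If $q$ is transcendental, one of them makes $|q|<1$. If $q$ is algebraic, Kronecker's theorem and the product formula give a place at which $|q|_v<1$. If this place is archimedean, we again apply an automorphism. Now Theorem~\ref{thm:arith} applies to $\cD f$.
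\end{proof}

We turn to the proof of Theorem~\ref{thm:arith}. The case $m=0$ is trivial, so let $m\geq1$. Put $\theta=t\partial$, and let $\cW$ be the ring generated over $\C$ by $t$ and $\theta$, filtered by total degree. Write $g_n$ for the coefficient of $t^n$ in $g$, so that
\[
(t^s\theta^jg)_n=(n-s)^jg_{n-s},\qquad(\sigma_ig)_n=q_i^ng_n.
\]
Any finite family $f_1,\dots,f_r$ of generators of $M$ satisfies a system
\begin{equation}\label{eq:system}
A_lf_l=\sum_{i,j}B_{lij}\,\sigma_if_j\qquad(1\le l\le r),
\end{equation}
with $A_l,B_{lij}\in\cW$ and $A_l\neq0$. Any given element of $M$ can be added to the family as $f_1$.

\subsection{The size of the coefficients}

On a finitely generated subring $R=\Z[\xi_1,\dots,\xi_s]$ of $\C$, define
\[
\|x\|=\min\Big\{\sum_\alpha|k_\alpha|\,2^{|\alpha|}\ :\ x=\sum_\alpha k_\alpha\xi^\alpha,\ k_\alpha\in\Z\Big\}.
\]
This size is subadditive and submultiplicative. It can only decrease when generators are added. The first lemma is a Liouville inequality.

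\begin{lemma}\label{lem:liouville}
Assume that $R$ contains the $q_i$. There are $C\geq1$ and $\rho<1$ such that, for each non-zero $x\in R$, some absolute value $|\cdot|_x$ on $R$ satisfies
\[
|q_i|_x\le\rho\ \text{ for all }i,\qquad |y|_x\le\|y\|^C\ \text{ for all }y\in R,\qquad |x|_x\geq(2\|x\|)^{-C}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be a transcendence basis of the fraction field $K$ of $R$. Choose a non-zero $\beta\in\Z[\tau]$ such that each $\beta\xi_j$ is integral over $\Z[\tau]$. Write $x$ as a polynomial in $\xi$ realizing $\|x\|$, and let $D\le\log_2\|x\|$ be its degree. Then $\beta^Dx$ is integral over $\Z[\tau]$, and its norm from $K$ to $\Q(\tau)$ is a non-zero polynomial $H\in\Z[\tau]$.

Call a complex point $\tau'$ generic if its coordinates are algebraically independent. At such a point, $H(\tau')$ is the product of the numbers $\iota(\beta^Dx)$ over the embeddings $\iota:K\to\C$ with $\iota(\tau)=\tau'$. Each factor has modulus at most $\|x\|(2+|\tau'|)^{O(D)}$. Generic points are dense, so $\deg H=O(D)$ and the coefficients of $H$ are at most $\|x\|^{O(1)}$.

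In case (A), fix a small closed polydisc of radius $\delta<1$ centered at $\tau$. Apply the implicit function theorem to a primitive element of $K$ over $\Q(\tau)$. It gives, above each generic point of the polydisc, an embedding $\iota$ such that the $\iota(\xi_j)$ are uniformly bounded and $|\iota(q_i)|\le\rho$, for a fixed $\rho<1$. A non-zero coefficient of top degree of $H$ is an integer, and it is also a Taylor coefficient of $H$ at $\tau$. By Cauchy's inequality, $|H(\tau')|\geq\delta^{\deg H}/2$ at some generic point of the polydisc. Put $|y|_x=|\iota(y)|$ for the corresponding $\iota$. Dividing $H(\tau')$ by the other factors and by $\beta(\tau')^D$ gives the lower bound for $|x|_x$.

In case (B), extend $|\cdot|_v$ to $\ol\Q(\tau)$ by the Gauss norm, and then to an algebraic closure. Use this absolute value for every $x$. Both $\beta$ and the conjugates of $\beta^Dx$ have absolute value at most $1$. Hence $|x|_v\geq|H|_v\geq\|x\|^{-O(1)}$.

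In both cases $|\xi_j|_x\le2^C$ for large $C$, which gives $|y|_x\le\|y\|^C$.
\end{proof}

The next lemma is the classical estimate of Popken and Mahler. We prove it because we need it over finitely generated rings.

\begin{lemma}\label{lem:height}
Let $f_1,\dots,f_r\in\C((t))$ be D-algebraic. There are a finitely generated ring $R$ and non-zero elements $d_n\in R$ such that $d_n(f_l)_j\in R$ and $\|d_n(f_l)_j\|\le\exp(O(n\log^2n))$ for all $l$, all $n\geq2$ and all $j\le n$.
\end{lemma}

\begin{proof}
We treat one series $f$ and obtain the same bound for $\|d_n\|$. The general case follows by multiplying the $d_n$.

Let $P(t,f,\theta f,\dots,\theta^kf)=0$ be a non-trivial relation of least total degree in the $\theta^if$. The partial derivatives $P_i$ of $P$ with respect to these variables do not all vanish at $f$. Let $\mu$ be the least valuation of the series $P_i(f)$, and put $\chi(X)=\sum_i(P_i(f))_\mu X^i\neq0$. Write $f=\tilde f+t^Ng$, where $\tilde f$ is a Laurent polynomial and $g\in t\,\C[[t]]$. For large $N$, Taylor's formula at $\tilde f$, divided by $t^{N+\mu}$, reads
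\[
\chi(\theta+N)\,g=t\,Q(t,g,\theta g,\dots,\theta^kg)
\]
with a polynomial $Q$. We also take $N$ so large that $\chi_j=\chi(j+N)\neq0$ for all $j\geq1$. Let $R$ contain the coefficients of $\tilde f$, $\chi$ and $Q$. For a large constant $c$, we have $\|\chi_j\|\le(j+1)^c$. Put
\[
d_n=\prod_{j=1}^n\chi_j^{\lfloor n/j\rfloor},\qquad D_n=\prod_{j=1}^n(j+1)^{c\lfloor n/j\rfloor}.
\]

Comparing coefficients of $t^n$ expresses $\chi_ng_n$ as a sum of terms $\kappa\prod_sn_s^{e_s}g_{n_s}$. Here $\kappa$ is a coefficient of $Q$, the $e_s$ are bounded, and $\sum n_s\le n-1$. The quotient $d_n/(\chi_n\prod d_{n_s})$ is a product of $\chi_j$'s, of size at most $D_n/((n+1)^c\prod D_{n_s})$. By induction, $d_ng_n\in R$.

For large $c$, the factor $(n+1)^c$ absorbs $\prod n_s^{e_s}$. So the series $\sum_n\|d_ng_n\|D_n^{-1}t^n$ is majorized by the solution $V\in t\,\C[[t]]$ of $V=tQ^+(t,V,\dots,V)$, where $Q^+$ is obtained from $Q$ by replacing the coefficients with their sizes. This solution converges. Since $\log D_n=O(n\log^2n)$ and $\|d_n/d_j\|\le D_n$ for $j\le n$, the lemma follows.
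\end{proof}

\subsection{Gaps}

\begin{lemma}\label{lem:gap}
Under the hypotheses of Theorem~\ref{thm:arith}, let $f_1\in M$. There are $c,\varepsilon>0$ such that, for every large integer $J$, some non-zero $A\in\cW$ of degree at most $J^c$ satisfies
\[
(Af_1)_n=0\qquad\text{for }\ 2J^c\le n\le\exp(\varepsilon\sqrt J).
\]
\end{lemma}

\begin{proof}
Enlarge the ring $R$ of Lemma~\ref{lem:height} so that it contains the $q_i$ and the coefficients of the operators in \eqref{eq:system}. Let $e\geq1$ bound the degrees of these operators. For $w\in\N^m$ we use the multi-index notation $|w|$, $q^w$, $\sigma^w$. Applying $\sigma^w$ to the $l$-th equation of \eqref{eq:system} gives a relation $E_{w,l}$ among the series $\sigma^{w'}f_j$, which we treat as independent symbols. Its coefficients are obtained from those of \eqref{eq:system} by replacing $t$ with $q^wt$.

Let $U$ be the number of pairs $(w,l)$ with $|w|<J$, and put $N=2eU$. We look for operators $X_{w,l}\in\cW$ of degree at most $N$ such that, in $\sum_{|w|<J}\sum_lX_{w,l}E_{w,l}$, every symbol $\sigma^wf_l$ with $|w|<J$, other than $f_1$, has coefficient zero. This is a homogeneous linear system with $U\binom{N+2}2$ unknowns and $(U-1)\binom{N+e+2}2$ equations. The unknowns outnumber the equations, because
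\[
\Big(1+\frac e{N+1}\Big)^2<\exp(1/U)<\frac U{U-1}.
\]
The entries lie in $R$ and have size $\exp(J^{O(1)})$. Cramer's rule therefore gives a non-zero solution in $R$ of size $\exp(J^{O(1)})$.

We claim that $X_{0,1}\neq0$. Otherwise, choose $X_{w,l}\neq0$ with $|w|$ minimal. The coefficient of $\sigma^wf_l$ is then $X_{w,l}A_l(q^wt,\theta)\neq0$, a contradiction. So $A=X_{0,1}A_1$ is non-zero, and
\begin{equation}\label{eq:aux}
Af_1=\sum_{|w|=J}\sum_jC_{w,j}\,\sigma^wf_j .
\end{equation}
For some constant $c\geq1$, there are at most $J^c$ operators here. They have degree at most $J^c$, and their coefficients lie in $R$ and have size at most $\exp(J^c)$.

Let $n\geq2J^c$ and $x=d_n(Af_1)_n\in R$. The implied constants below do not depend on $J$ or $n$. Lemma~\ref{lem:height} gives $\|x\|\le\exp(O(n\log^2n))$. The right-hand side of \eqref{eq:aux} gives
\[
x=\sum_{|w|=J}\ \sum_{0\le s\le J^c}(q^w)^{n-s}x_{w,s},\qquad x_{w,s}\in R,\qquad\sum_{w,s}\|x_{w,s}\|\le\exp(O(n\log^2n)).
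\]
If $x\neq0$, Lemma~\ref{lem:liouville} yields
\[
\exp(-O(n\log^2n))\le|x|_x\le\rho^{Jn/2}\exp(O(n\log^2n)).
\]
Hence $J=O(\log^2n)$, as required.
\end{proof}

The next lemma points in the opposite direction. It does not use D-algebraicity.

\begin{lemma}\label{lem:nogap}
Let $f\in M$ be not D-finite. There are $u\in\cW f$ and $c'>0$ with the following property. If $N$ is large and $A\in\cW$ is non-zero of degree at most $N$, then $(Au)_n$ does not vanish for $N^{c'}$ consecutive integers $n\geq2N$.
\end{lemma}

\begin{proof}
Let $\cE=\bigoplus_{\lambda\in\Gamma}\C[n]\lambda^n$ be the ring of exponential polynomials with bases in $\Gamma$. Since $\Gamma$ is torsion-free, $\cE$ is a domain, and by the Skolem--Mahler--Lech theorem \cite{Lech} each of its non-zero elements has finitely many integer zeros. So the germs of sequences at $+\infty$ form a vector space over the fraction field $\E$ of $\cE$. Let $S$ be the shift $(Sg)_n=g_{n-1}$. On sequences of coefficients, $t$, $\theta$ and $\sigma_i$ act as the elements $S$, $n$ and $q_i^n$ of the skew polynomial ring $\cE[S]$. For a series $g$, let $V(g)$ be the $\E$-span of the germs $S^jg$, $j\geq0$.

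We first show that $V(f)$ has finite dimension. Take $f=f_1$ in \eqref{eq:system}, and view this system as an $r\times r$ matrix $\Xi$ over $\cE[S]$. Write a non-zero row vector over $\cE[S]$ as $X=\sum_\lambda X_\lambda\lambda^n$, with $X_\lambda\in\cW^r$. Choose $\lambda$ with $X_\lambda\neq0$ and $|\lambda|_v$ maximal. Since $|q_i|_v<1$, the coefficient of $\lambda^n$ in $X\Xi$ is $X_\lambda\operatorname{diag}(A_l(\lambda t,\theta))$, which is non-zero. Thus the rows of $\Xi$ are left independent over $\cE[S]$, hence over $\E[S]$. The quotient of $\E[S]^r$ by these rows is then a finitely generated torsion module, so it has finite dimension over $\E$. The same follows for $V(f)$.

Among the series $A_0f$ with $A_0\in\cW$ non-zero, choose $u$ such that $d=\dim V(u)$ is minimal. Since $f$ is not D-finite, $u$ is not a Laurent polynomial, and $d\geq1$. The germs $u,Su,\dots,S^{d-1}u$ form a basis of $V(u)$. Hence
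\begin{equation}\label{eq:rec}
e_0(n)u_n+\dots+e_d(n)u_{n-d}=0\qquad(n\geq n_1)
\end{equation}
with $e_j\in\cE$ and $e_0e_d\neq0$. We increase $n_1$ so that $e_0(n)e_d(n)\neq0$ for $n\geq n_1$. Then the column vector $\mathbf u_n=(u_n,\dots,u_{n-d+1})^T$ is non-zero for every $n\geq n_1$.

Let $g=Au$, and define $\mathbf g_n$ in the same way. Using \eqref{eq:rec} $N$ times, we obtain
\[
e_d(n)\,e_d(n-1)\cdots e_d(n-N+1)\ \mathbf g_n=G(n)\,\mathbf u_n\qquad(n\geq n_1+N).
\]
The entries of the $d\times d$ matrix $G$ are polynomials of degree $O(N)$ in $n$ and the $q_i^{\pm n}$. By the minimality of $d$, the inclusion $V(g)\subset V(u)$ is an equality. So $g,\dots,S^{d-1}g$ are independent over $\E$, and $\det G\neq0$ in $\cE$.

The sequence $\det G(n)$ satisfies a recurrence with constant coefficients, of order $O(N^{m+1})$, whose characteristic roots are non-zero. It cannot vanish at that many consecutive integers. But it vanishes at every $n\geq n_1+N$ such that $\mathbf g_n=0$. So $c'=m+2$ works.
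\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
If some $f\in M$ is not D-finite, take $u$ as in Lemma~\ref{lem:nogap} and apply Lemma~\ref{lem:gap} to $f_1=u$. Since $\exp(\varepsilon\sqrt J)$ exceeds every power of $J$, the two lemmas contradict each other for large $J$.
\end{proof}

\subsection{Beyond Laurent series}

We use the formal classification of differential modules \cite[Ch.~3 and 5]{vdPS}. A finite-dimensional differential module over $\C((t))$ or $\C(\{t\})$ has a finite set of exponential parts, which are polynomials without constant term in a root of $1/t$. The module is regular singular if and only if they all vanish. The exponential parts of a subquotient of a direct sum are among those of the summands.

\begin{lemma}\label{lem:regular}
Let $\F$ be $\C((t))$ or $\C(\{t\})$, and let $\cF$ be an $\F[\partial]$-module on which $\gamma_1,\dots,\gamma_m$ act compatibly. Assume that their multipliers all lie in $(0,1)$ or all lie in $(1,\infty)$. If $M\subset\cF$ is self-similar and $\dim_\F\F M<\infty$, then $M$ has a full submodule $M'$ such that $\F M'$ is regular singular.
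\end{lemma}

\begin{proof}
Choose a full submodule $M'$ for which $N=\F M'$ has minimal dimension. As $M'$ is self-similar, $M'\cap\sum_i\sigma_iM'$ is again full, so it spans $N$. Hence $N\subset\sum_i\sigma_iN$.

Suppose that $N$ has a non-zero exponential part, of degree $\kappa>0$ in $1/t$. Let $Z$ be the finite set of the moduli of the leading coefficients of the exponential parts of degree $\kappa$. The corresponding set for $\sigma_iN$ is $\lambda_i^{-\kappa}Z$. Hence $Z\subset\bigcup_i\lambda_i^{-\kappa}Z$, and this fails for the smallest or for the largest element of $Z$.
\end{proof}

Fix a ray issuing from $0$. A \emph{germ along the ray} is a function meromorphic near an open initial segment of the ray, two functions being identified if they agree near a shorter such segment. These germs form a differential field with constants $\C$. It contains $\C(\{t\})$, and the positive dilations act on it.

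\begin{proposition}\label{prop:ray}
Let $M$ be a module of germs along a ray, self-similar for dilations $t\mapsto q_it$ with $0<q_i<1$. Assume that each element of $M$ is D-algebraic and satisfies a non-trivial linear differential equation over $\C(\{t\})$. Then the elements of $M$ are D-finite.
\end{proposition}

\begin{proof}
We may replace $M$ by any full submodule. By Lemma~\ref{lem:regular}, we may therefore assume that its elements are finite sums of terms $t^\alpha(\log t)^jy(t)$ with $y\in\C(\{t\})$. The monodromy $T$ acts on such sums. It commutes with $\cD$ and with the dilations, and it preserves D-algebraicity. Since $M$ is finitely generated, it is killed by a product $(T-\mu_1)\cdots(T-\mu_s)$ with all $\mu_j\neq0$. We argue by induction on $s$, the case $s=0$ being trivial.

Let $\Pi=(T-\mu_1)\cdots(T-\mu_{s-1})$. Then $\Pi M\subset t^\alpha\C(\{t\})$, where $e^{2\pi i\alpha}=\mu_s$. Conjugation by $t^\alpha$ is an automorphism of $\cD$, so $t^{-\alpha}\Pi M$ is a self-similar module of D-algebraic Laurent series. By Theorem~\ref{thm:arith}, its elements are D-finite, and so are those of $\Pi M$. Thus $M\cap\ker\Pi$ is a full submodule of $M$, and the induction hypothesis applies to it.
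\end{proof}

\section{Main result: arbitrary homographies with positive multipliers}\label{sec:main}

To prove Theorem~\ref{thm:conv} we use the coordinate $z=1/t$. Then $f$ is a meromorphic germ at $z=\infty$, and $\gamma_i$ is the affine map $z\mapsto(z-c_i)/\lambda_i$. The ring $\cD$ is unchanged, and primes denote derivatives in $z$. Until the end of \S\ref{ss:end}, we assume that $f$ is a solution of \eqref{eq:main} which is D-algebraic but not D-finite, and we seek a contradiction.

\subsection{The singular set}

Call a compact convex set $K'\subset\C$ a \emph{carrier} of $f$ if $Af$ extends meromorphically to $\PP\setminus K'$ for some non-zero $A\in\cD$. Large discs are carriers. The empty set is not, since otherwise some $Af$ would be rational.

\begin{lemma}\label{lem:carrier}
The intersection $K$ of all carriers is non-empty, and every neighborhood of $K$ contains a carrier.
\end{lemma}

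\begin{proof}
Given two carriers $K_1$ and $K_2$, a common left multiple $A$ of the two operators serves for both. The complement of the union of two compact convex sets in $\PP$ is connected. So the two extensions of $Af$ agree there, and $K_1\cap K_2$ is a carrier. The lemma follows by compactness.
\end{proof}

The set attached in the same way to $f\circ\gamma_i$ is $\gamma_i^{-1}(K)$.

\begin{lemma}\label{lem:local}
After composing $f$ with an affine map, we may assume that
\[
0\in K\subset\{\re z<0\}\cup\{0\}
\]
and that
\begin{equation}\label{eq:local}
\sum_{i\in I}L_i\big(f(p_iz)\big)=h(z).
\end{equation}
Here $I\neq\emptyset$, the $p_i>0$ are distinct, the $L_i\in\cD$ are non-zero, and $h$ is meromorphic on a neighborhood of $\{\re z\geq0\}\cup\{\infty\}$.
\end{lemma}

\begin{proof}
Let $\omega$ be a point of largest modulus in $\bigcup_i\gamma_i^{-1}(K)$. Some non-zero real linear form attains its maximum on this union only at $\omega$. Say $\omega\in\gamma_0^{-1}(K)$. Replace $f$ by $f\circ\gamma_0$ and $\gamma_i$ by $\gamma_0^{-1}\gamma_i$. Then translate and rotate the coordinate so that $\omega=0$ and the linear form is $\re z$. The multipliers remain positive. Now $\gamma_0$ is the identity, $0\in K$, and every $\gamma_i^{-1}(K)$ lies in $\{\re z<0\}\cup\{0\}$.

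Let $I$ be the set of indices $i$ with $0\in\gamma_i^{-1}(K)$. For $i\in I$, the positivity of the multiplier shows that $\gamma_i(0)$ maximizes $\re z$ on $K$. Hence $\gamma_i(0)=0$ and $\gamma_i(z)=p_iz$. For $i\notin I$, Lemma~\ref{lem:carrier} gives a carrier of $f\circ\gamma_i$ in the open left half-plane, with an operator $A_i$. Choose $U\neq0$ such that $Ub=0$ and such that $UL_i$ is a left multiple of $A_i$ for every $i\notin I$. Multiplying \eqref{eq:main} by $U$ gives \eqref{eq:local}.
\end{proof}

Let $P\in\C[z][Y_0,\dots,Y_k]$ be a differential equation for $f$ of least order, and then of least degree in $Y_k$. Its \emph{linearization}
\[
\Lambda=\sum_{j=0}^k\frac{\partial P}{\partial Y_j}(z,f,\dots,f^{(k)})\,\frac{d^j}{dz^j}
\]
has a non-zero leading coefficient.

For each integer $j\geq1$, there is a carrier in $\{\re z<1/j\}$. So in $\{\re z\geq1/j\}$ the germ $f$ solves an inhomogeneous linear differential equation with finitely many singular points. Therefore $f$ continues holomorphically from $\infty$ along all but countably many of the open rays that join $\infty$ to $0$ in the right half-plane. These continuations define a holomorphic function on a connected open set, on which the leading coefficient of $\Lambda$ has countably many zeros.

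We fix one of these rays, $\ell$, that avoids those zeros. Then $f$ and a full basis of solutions of $\Lambda$ are holomorphic along the whole of $\ell$, and \eqref{eq:local} holds along $\ell$. An identity between functions meromorphic along $\ell$ holds at one end of $\ell$ if and only if it holds at the other.

\subsection{Linearization at the extreme point}

Let $\cF$ be the field of germs along $\ell$ at $z=0$, and let $\Omega$ be the space of K\"ahler differentials of $\cF$ over $\C(\{z\})$. We recall the following facts; see \cite{Rosenlicht}. The rule $(u\,dv)'=u'\,dv+u\,d(v')$ makes $\Omega$ a differential module over $\cF$. The map $d$ commutes with $\cD$ and with the positive dilations. Elements are algebraically independent over $\C(\{z\})$ if and only if their differentials are linearly independent. In particular, $dv=0$ if and only if $v$ is algebraic over $\C(\{z\})$.

\begin{lemma}\label{lem:algebraic}
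For some non-zero $A\in\cD$, the germ $Af\in\cF$ is algebraic over $\C(\{z\})$.
\end{lemma}

\begin{proof}
Applying $d$ to $P(z,f,\dots,f^{(k)})=0$ gives $\Lambda\,df=0$. Let $\Lambda_0$ be the monic operator of least order over $\cF$ that kills $df$. It is a right factor of $\Lambda$. Since $\Lambda$ has a full space of solutions in $\cF$, so does $\Lambda_0$. Call this space $Y$. It is contained in $\ker\Lambda$, so its elements extend along the whole of $\ell$.

The morphisms from the differential module generated by $df$ to $\cF$ correspond to the elements of $Y$, by evaluation at $df$. As $\dim_\C Y$ is the order of $\Lambda_0$, this module is a direct sum of copies of $\cF$. By transport of structure, the same holds for the module $N_i$ generated by $d(f(p_iz))$, and the morphisms $N_i\to\cF$ send this generator to the functions $y(p_iz)$, $y\in Y$. The module $N=\sum_{i\in I}N_i$ is a sum of simple modules, hence semisimple. So every morphism $N_i\to\cF$ extends to $N$.

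Since $h\in\C(\{z\})$, equation \eqref{eq:local} gives $\sum_{i\in I}L_i\,d(f(p_iz))=0$. Let $p_{i_0}$ be the smallest of the $p_i$, and let $y\in Y$. Extend to $N$ the morphism $N_{i_0}\to\cF$ attached to $y$, and apply it to this relation. We find $y_i\in Y$ such that
\[
y_{i_0}=y\qquad\text{and}\qquad\sum_{i\in I}L_i\big(y_i(p_iz)\big)=0.
\]

We now read these identities at the other end of $\ell$, in the coordinate $t=1/z$. They say that $\cD Y$ is self-similar for the dilations $t\mapsto(p_{i_0}/p_i)t$, $i\neq i_0$, whose ratios lie in $(0,1)$. The coefficients of $\Lambda$ are D-algebraic and belong to $\C(\{t\})$. So the elements of $\cD Y$ are D-algebraic and satisfy linear differential equations over $\C(\{t\})$. By Proposition~\ref{prop:ray}, they are D-finite.

Choose a non-zero $A\in\cD$ that kills $Y$. The remainder of the right division of $A$ by $\Lambda_0$ kills $Y$ and has order less than $\dim_\C Y$, so it is zero. Hence $d(Af)=A\,df=0$.
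\end{proof}

\begin{lemma}\label{lem:mero}
For some non-zero $B\in\cD$, the germ $Bf\in\cF$ belongs to $\C(\{z\})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:algebraic}, $g=Af$ is a convergent Puiseux series in $z$. By \eqref{eq:ore} and \eqref{eq:local}, it satisfies $\sum_{i\in I}L_i'(g(p_iz))\in\C(\{z\})$, with non-zero $L_i'$. Let $T$ be the monodromy around $z=0$, and put $v=Tg-g$. Then $v$ is D-algebraic, it is algebraic over $\C(\{z\})$, and
\[
\sum_{i\in I}L_i'\big(v(p_iz)\big)=0.
\]
This time we isolate the largest $p_i$. We find that $\cD v$ is self-similar for dilations of $z$ with ratios in $(0,1)$. Proposition~\ref{prop:ray}, applied at $z=0$, gives a non-zero $A'\in\cD$ with $A'v=0$. The Puiseux series $A'g$ is then fixed by $T$, so $B=A'A$ has the required property.
\end{proof}

\subsection{End of the proof}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
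By Lemma~\ref{lem:mero}, the continuation of $Bf$ along $\ell$ extends meromorphically to a disc $|z|<r$. Since $0$ is the only point of $K$ in the closed right half-plane, Lemma~\ref{lem:carrier} provides $\eta>0$ and a carrier $K'$ such that
\[
K'\cap\{\re z\geq-\eta\}\subset\{|z|<r/2\}.
\]
Replacing $B$ by a left multiple, we may assume that $Bf$ also extends meromorphically to $\PP\setminus K'$.

Let $\Delta=\{|z|<r,\ \re z>-\eta\}$. We check that $\Delta\setminus K'$ is connected. It contains the connected set $\Delta\cap\{|z|\geq r/2\}$. Any other point of $\Delta\setminus K'$ lies on a line that misses $K'$. Following this line in a direction in which $\re z$ does not decrease, we reach the circle $|z|=r/2$ without leaving $\Delta\setminus K'$.

The two extensions of $Bf$ agree along the part of $\ell$ where $r/2<|z|<r$, hence on all of $\Delta\setminus K'$. They glue to a meromorphic function on the complement of $K'\cap\{\re z\le-\eta\}$. This compact convex set is thus a carrier that does not contain $0$, which contradicts $0\in K$.
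\end{proof}

\subsection{Divergent solutions}

We return to the coordinate $t$ and use the following theorem of Malgrange \cite{Malgrange}. Let $g$ be a formal power series solution of an analytic differential equation of order $k$. If the linearization of the equation along $g$ has order $k$ and is regular singular at $0$, then $g$ converges. Multiplying by a power of $t$ extends this statement to Laurent series.

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Suppose that $f$ satisfies an algebraic differential equation over $\C(\{t\})$. We show that some $Af$ with $A\neq0$ converges. Let $\lambda_0$ be the extreme multiplier that occurs only once. Composing \eqref{eq:main} with $\gamma_0^{-1}$, we may assume that $\gamma_0$ is the identity. The other multipliers then all lie in $(0,1)$ or all lie in $(1,\infty)$, and $\cD f$ is self-similar.

Let $d$ now be the universal derivation of $\C((t))$ over $\C(\{t\})$. The module $\cD\,df$ is self-similar. By the assumption on $f$, its span over $\C((t))$ has finite dimension. Lemma~\ref{lem:regular} gives a non-zero $A\in\cD$ such that $d(Af)$ generates a regular singular module over $\C((t))$.

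Put $g=Af$. Take an equation for $g$ over $\C(\{t\})$ of least order $k$, and then of least degree in $g^{(k)}$. Its linearization along $g$ has order $k$ and kills $dg$. The series $g,\dots,g^{(k-1)}$ are algebraically independent over $\C(\{t\})$, so their differentials are linearly independent. The linearization is therefore a minimal operator for $dg$, and it is regular singular. By Malgrange's theorem, $g$ converges. This proves the second assertion.

If moreover $f$ is D-algebraic, then so is $g$. By \eqref{eq:ore}, $g$ satisfies an equation of the form \eqref{eq:main} with positive multipliers. Theorem~\ref{thm:conv} shows that $g$ is D-finite, and therefore so is $f$.
\end{proof}

\end{document}
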